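\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\MP}{\mathcal P}
\newcommand{\MX}{\mathcal X}
\newcommand{\MA}{\mathcal A}
\newcommand{\BZ}{\mathbb Z}

\begin{document}

\title{Finite rigid subgraphs of the pants graphs of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove finite rigidity for pants graphs without any assumption of orientability. For every surface $S$ with $\chi(S)\le -3$, we exhaust the pants graph $\MP(S)$ by finite subgraphs $X$ such that every edge-preserving map from $X$ to the pants graph of a surface $\Sigma$ is induced by a unique embedding $S\to\Sigma$. Both surfaces may be nonorientable, and the bound on $\chi(S)$ is optimal. The first subgraph has uniformly bounded radius and $O(\chi(S)^2)$ vertices.
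\end{abstract}

\section{Introduction}

Let $S$ be a surface of genus $g$ with $n$ punctures and $\chi(S)<0$. We write $S=S_{g,n}$ if it is orientable and $S=N_{g,n}$ if it is not. The pants graph $\MP(S)$ records the pants decompositions of $S$ and the elementary moves between them. In the nonorientable case there are four kinds of moves, two of them due to Papadopoulos and Penner \cite{PP} (see Section~\ref{sec:background}).

For orientable surfaces, with a few exceptions, Margalit \cite{Mar} identified the automorphisms of $\MP(S)$ with mapping classes, and Aramayona \cite{Ara} showed that locally injective simplicial maps between pants graphs come from embeddings of surfaces. Maungchang \cite{Mau1} found a finite subgraph of $\MP(S_{0,n})$ all of whose simplicial embeddings into pants graphs of spheres arise in this way, and later exhausted $\MP(S_{0,n})$ by such subgraphs \cite{Mau2}. Hern\'andez Hern\'andez, Leininger and Maungchang \cite{HLM} extended the result of \cite{Mau1} to all $S_{g,n}$ with $3g-3+n\ge2$ and all orientable targets.

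For nonorientable surfaces, Stukow and Szepietowski \cite{SS} proved that every automorphism of the pants graph is induced by a homeomorphism. Finite rigid sets are known in curve complexes \cite{AL,AL2,IK,Irm}, but we know of no published finite rigidity result for pants graphs in which either surface is nonorientable. We prove the following.

\begin{thm}\label{T:main}
Let $S$ be a surface, orientable or not, with $\chi(S)\le-3$. There are finite subgraphs $\MX_1\subset\MX_2\subset\cdots$ with union $\MP(S)$ such that for every $i$, every surface $\Sigma$, orientable or not, and every edge-preserving map
\[
\phi:\MX_i\to\MP(\Sigma),
\]
there is a $\pi_1$-injective embedding $f:S\to\Sigma$, unique up to isotopy, that induces $\phi$.

Moreover, there is a universal constant $C$ such that $\MX_1$ can be chosen to have at most $C\chi(S)^2$ vertices, all within distance $C$ of any prescribed vertex.
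\end{thm}

A map is \textbf{edge-preserving} if it sends adjacent vertices to adjacent vertices. It need not be injective, even locally; for curve graphs such maps were studied in \cite{Her}. The embedding $f$ \textbf{induces} $\phi$ if $f(S)$ is the only component of $\Sigma-Q$ that is not a pair of pants, for some multicurve $Q$, and $\phi$ is the restriction of the \textbf{induced map}
\[
f^Q:\MP(S)\to\MP(\Sigma),\qquad f^Q(u)=f(u)\cup Q.
\]

The theorem covers every $N_{g,n}$ with $g+n\ge5$. It implies that every edge-preserving map $\MP(S)\to\MP(\Sigma)$ is induced, and so extends Aramayona's theorem to these surfaces. It also strengthens \cite{Mau1,Mau2} for $n\ge5$, and \cite{HLM} for all surfaces other than $S_{1,2}$ and $S_{2,0}$.

The theorem fails for $N_{1,3}$, which has $\chi=-2$ (Proposition~\ref{prop:N13}). For subgraphs of bounded radius the quadratic bound cannot be improved in general (Proposition~\ref{prop:lower}). We do not decide whether the surfaces $N_{g,n}$ with $g+n=4$ are finitely rigid with respect to injective maps.

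The proofs in the orientable case rest on the fact that every edge lies in a Farey graph. A move between one-sided curves may lie in no triangle at all, so the usual way of locating its image is not available. We overcome this on $N_{1,4}$, using seven lines in the projective plane. A further difficulty is that an edge-preserving map can fold Farey graphs. We rule this out by a coloring argument on $S_{0,5}$.

{\bf Outline of the paper.} Section~\ref{sec:background} fixes the definitions and gives the example of $N_{1,3}$. Section~\ref{sec:cycles} describes short cycles in pants graphs. We treat $S_{0,5}$ in Section~\ref{sec:S05}, $N_{1,4}$ in Section~\ref{sec:N14}, and $N_{2,3}$ and $S_{1,3}$ in Section~\ref{sec:two}. In Section~\ref{sec:general} we deduce the general case from these four.

\section{Background and definitions}\label{sec:background}

Surfaces are connected, of finite type, and have negative Euler characteristic. We give each a complete hyperbolic metric of finite area, and a \textbf{curve} is a simple closed geodesic. Two distinct curves \textbf{cross} if they intersect. A \textbf{multicurve} is a set $Q$ of disjoint curves. The components of $S-Q$ are again surfaces, and we call their ends \textbf{cuffs}. A cuff is a puncture of $S$ or lies on a curve of $Q$. A two-sided curve carries two cuffs and a one-sided curve carries one. Homeomorphisms, and their restrictions to such components, are considered up to isotopy.

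A component of $S-Q$ is \textbf{nontrivial} if it is not a pair of pants $S_{0,3}$. A \textbf{pants decomposition} is a multicurve with no nontrivial component. Two pants decompositions $P,P'$ differ by a \textbf{move} if $S-(P\cap P')$ has a single nontrivial component, the \textbf{support}, and one of the following holds.
\begin{enumerate}
\item[I.] The support is $S_{1,1}$, and a curve is replaced by one meeting it once.
\item[II.] The support is $S_{0,4}$, and a curve is replaced by one meeting it twice.
\item[III.] The support is $N_{1,2}$, and a one-sided curve is replaced by a one-sided curve meeting it once.
\item[IV.] The support is $N_{2,1}$, and a two-sided curve is replaced by two one-sided curves each meeting it once, or conversely.
\end{enumerate}
The moves are the edges of the \textbf{pants graph} $\MP(S)$, which is connected \cite{HT,PP}. We identify a set of vertices with the subgraph it spans. The vertices containing $Q$ span $\MP_Q(S)$, which we identify with $\MP(Y)$ when $Y$ is the only nontrivial component of $S-Q$.

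The graphs $\MP(S_{1,1})$ and $\MP(S_{0,4})$ are Farey graphs. The surface $N_{1,2}$ has exactly two curves, and $\MP(N_{1,2})$ is an edge. The graph $\MP(N_{2,1})$ is a \textbf{fan}. Its \textbf{apex} is the unique two-sided curve, which is joined to every vertex of a line, the \textbf{rim}, whose vertices are pairs $\{m_r,m_{r+1}\}$, $r\in\BZ$, of one-sided curves \cite{PP,SS}. All these graphs are $3$-colorable, and in them every cycle of length at least four has a chord.

We will constantly use three facts.
\begin{enumerate}
\item[(M1)] Every curve removed by a move crosses every curve inserted by it.
\item[(M2)] A move that removes a two-sided curve removes nothing else, and likewise for insertion. No move both removes and inserts two curves.
\item[(M3)] A curve on $S_{0,4}$ splits the cuffs into two pairs, and adjacent curves give different splittings. A mapping class fixing a triangle of $\MP(S_{0,4})$ pointwise lies in the hyperelliptic group $K\cong(\BZ/2)^2$, which fixes every curve and acts simply transitively on the cuffs.
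\end{enumerate}

Let $P$ be a pants decomposition. For $a\in P$, let $W_a$ be the nontrivial component of $S-(P-\{a\})$. A two-sided curve $a\in P$ is \textbf{regular} if its sides lie on different pairs of pants, so that $W_a\cong S_{0,4}$. Otherwise it is a \textbf{loop}.

Suppose that $S\ne N_{3,0}$, so that each pair of pants is adjacent to at most two one-sided curves. We partition $P$ into \textbf{blocks}: each two-sided curve is a block, and the one-sided curves adjacent to the same pair of pants form a block. The \textbf{panel} of a block $B$ is $\MP_{P-B}(S)$. It is a Farey graph, a fan or an edge. Every edge lies in exactly one panel, and two panels share at most one vertex. Two distinct blocks of $P$, or their panels, are \textbf{linked} if some pair of pants is adjacent to both blocks. Otherwise they \textbf{commute}.

\begin{lem}\label{lem:glue}
Let $P,P'$ be pants decompositions of $S,\Sigma$. For each $a\in P$ let $f_a:(W_a,a)\to(W_{a'},a')$ be a homeomorphism, where $a'\in P'$. Suppose that on each pair of pants of $P$ the maps $f_a$ defined there agree, and that distinct pairs of pants have distinct images. Then there is an induced map $f^Q$ with $f^Q(P)=P'$ and $f|_{W_a}=f_a$ for all $a$. The maps $f_a$ determine $f$.
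\end{lem}
\begin{proof}
The homeomorphisms of the pairs of pants match along the curves of $P$, so they can be glued. Any two gluings differ by Dehn twists about the two-sided curves of $P$, since the twist about the boundary of a M\"obius band is trivial. For each two-sided $a$, exactly one amount of twisting about $a$ gives $f_a$.
\end{proof}

We write $D(P)$ for any subgraph consisting of one triangle at $P$ in the panel of each two-sided curve of $P$.

\begin{lem}\label{lem:det}
Let $\chi(S)\le-3$. If induced maps $f^Q$ and $g^{Q'}$ agree on some $D(P)$, then $Q=Q'$ and $f=g$. For $S=S_{0,5}$ the same holds if they agree on two triangles in different panels.
\end{lem}
\begin{proof}
For two-sided $a\in P$ we have $f(a)=g(a)$, this being the curve of $f^Q(P)$ that changes along the image triangle. If $a$ is regular, then $g^{-1}f|_{W_a}\in K$ by (M3). Since $P$ has at least three pairs of pants, some regular curve joins $W_a$ to a pair of pants outside it. The cuff on this curve is fixed, so $f=g$ on $W_a$. Hence $f=g$ on every pair of pants, and so on $W_a$ for one-sided $a$. If $a$ is a loop, then $g^{-1}f|_{W_a}$ is a power of the twist about $a$ that fixes a neighbor of $P$ in the panel of $a$, so it is trivial. Lemma~\ref{lem:glue} gives $f=g$, and then $Q=Q'$.

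Now let $S=S_{0,5}$, with triangles in $\MP_s(S)$ and $\MP_t(S)$. Then $Q\cup f(s)=Q'\cup g(s)$ and $Q\cup f(t)=Q'\cup g(t)$, so $Q=Q'$. By (M3), $g^{-1}f$ is the identity on the four-punctured sphere cut off by $s$, so it is a power of the half-twist about $s$. It fixes a curve crossing $s$, so it is trivial.
\end{proof}

A subgraph $X\subset\MP(S)$ is \textbf{rigid} if every edge-preserving map from $X$ to any pants graph is the restriction of $f^Q$ for a unique pair $(f,Q)$. We call $S$ \textbf{exhaustible} if every finite subgraph of $\MP(S)$ lies in a finite rigid one. The first assertion of Theorem~\ref{T:main} says that $S$ is exhaustible when $\chi(S)\le-3$.

\begin{prop}\label{prop:N13}
No subgraph of $\MP(N_{1,3})$ is rigid.
\end{prop}
\begin{proof}
A vertex consists of a one-sided curve $m$ and a curve enclosing $m$ and one puncture $p$. One-sided curves represent four classes in $H_1(N_{1,3};\BZ/2)$. Send the vertex to the ordered pair of distinct classes $([m],[m]+[p])$. A move of type II changes the second entry only, and a move of type III exchanges the entries. So $\MP(N_{1,3})$ has an edge-preserving map to a connected cubic graph with twelve vertices, which is $3$-colorable by Brooks' theorem. Hence it has an edge-preserving map to a triangle of $\MP(S_{0,4})$. But $N_{1,3}$ does not embed in $S_{0,4}$.
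\end{proof}

\section{Short cycles in the pants graph}\label{sec:cycles}

In this section $\Sigma\ne N_{3,0}$. Short cycles were analyzed in \cite{Mar,Ara,HLM} for orientable surfaces and in \cite{SS} for nonorientable ones; in particular, Lemma~\ref{lem:common} extends a lemma of \cite[Section 2]{HLM}. We prove the versions that we need.

A \textbf{corner} is a path $u,v,w$ with $u\neq w$. It is \textbf{flat} if its edges lie in one panel. Otherwise it is linked or commuting, according to the two panels at $v$. In the commuting case the two moves have disjoint supports. Performing both gives the \textbf{fourth vertex} of a \textbf{square}.

\begin{lem}\label{lem:cross}
In a linked corner $u,v,w$, every curve $\alpha\in u-v$ crosses every curve $\beta\in w-v$.
\end{lem}
\begin{proof}
Let $R$ be a pair of pants of $v$ adjacent to both blocks. The sets $v-u$ and $v-w$ occupy disjoint sets of cuffs of $R$, so we may assume that $v-w$ occupies only one. Then $\beta\cap R$ contains an arc from this cuff to itself that separates the other two cuffs. If $v-u$ also occupies one cuff, then $\alpha\cap R$ contains an arc of the same kind based at that cuff. If it occupies two, then the move has type I or IV, and $\alpha\cap R$ contains an arc joining them. In both cases the arcs meet.
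\end{proof}

\begin{lem}\label{lem:common}
Let $u,v,w$ be a corner. If $u$ and $w$ lie in a panel, then $v$ lies in that panel. If the corner is linked, $v$ is the only common neighbor of $u$ and $w$. If it is commuting, the only other common neighbor is the fourth vertex.
\end{lem}
\begin{proof}
Suppose the corner is not flat, and put $A=v-u$, $A'=u-v$, $B=v-w$, $B'=w-v$. Then
\[
u-w=A'\cup B,\qquad w-u=A\cup B',\qquad v=(u\cap w)\cup A\cup B.
\]
If $u,w$ lay in a panel, then $A'\cup B$ would be a block of $u$ made of two one-sided curves. The move $uv$ would have type III, and $A\cup B$ would be a block of $v$, a contradiction. Since two panels share at most one vertex, the first assertion follows.

By (M1) and Lemma~\ref{lem:cross}, the pairs in $(u-w)\times(w-u)$ that do not cross form the set $B\times A$ in the linked case, and $(B\times A)\cup(A'\times B')$ in the commuting case. This set depends only on $u$ and $w$. It leaves one choice for $A\cup B$ in the first case and two in the second.
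\end{proof}

Thus every triangle lies in a panel, and every $4$-cycle lies in a panel or is a square.

Let $\Phi$ be the cone, with cone point $v$, over a path. Take a second copy of $\Phi$ and join each vertex $u$ to its copy $\bar u$. We call the result a \textbf{prism} if the path has two vertices and a \textbf{ladder} if it has eight. We call $\Phi$ its \textbf{base} and $v\bar v$ its \textbf{main edge}.

\begin{lem}\label{lem:ladder}
Let $\phi$ be an edge-preserving map of a prism or a ladder to $\MP(\Sigma)$, and let $\Pi$ be the panel containing $\phi(\Phi)$. For a prism, assume that $\phi(\bar v)\notin\Pi$. For a ladder, assume that $\Pi$ is a Farey graph and that $\phi$ is injective on $\Phi$. Then the panel of the move from $\phi(v)$ to $\phi(\bar v)$ commutes with $\Pi$, and the same move takes $\phi(u)$ to $\phi(\bar u)$ for every $u\in\Phi$.
\end{lem}
\begin{proof}
Consider a prism with base $v,u_1,u_2$. The vertex $\phi(\bar u_r)$ is a common neighbor of $\phi(u_r)$ and $\phi(\bar v)$. By Lemma~\ref{lem:common} it is $\phi(v)$ or the fourth vertex of a square, and a fourth vertex is not adjacent to $\phi(v)$. As $\phi(\bar u_1)$ and $\phi(\bar u_2)$ are adjacent, both are fourth vertices.

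For a ladder it now suffices to show that $\phi(\bar v)\notin\Pi$. Otherwise, label $\Pi$ so that $\phi(v)=\infty$ and $\phi(\bar v)=0$. The path is sent to eight consecutive integers. Two consecutive ones, $\phi(u_1)$ and $\phi(u_2)$, have absolute value at least $3$. The only common neighbor of such an integer and $0$ is $\infty$. Hence $\phi(\bar u_1)=\phi(\bar u_2)$, a contradiction.
\end{proof}

An \textbf{alternating pentagon} is a cycle with vertices $Q\cup\{c_{i-1},c_i\}$, $i\in\BZ/5$, where the $c_i$ are five distinct curves in a component $S_{0,5}$ of $\Sigma-Q$. Any two alternating pentagons in $\MP(S_{0,5})$, with their labels, are related by a homeomorphism \cite[Lemma 4.2]{Luo}; see also \cite[Lemma 2.3]{Mau1}.

\begin{lem}\label{lem:pentagon}
Every $5$-cycle in $\MP(\Sigma)$ without a chord is an alternating pentagon.
\end{lem}
\begin{proof}
Let the vertices be $P_i$, $i\in\BZ/5$, and let $Q=\bigcap P_i$. We have $P_{i-1}\cap P_{i+1}\subset P_i$. For a corner that is not flat we saw this above. For a flat corner it holds because nonadjacent vertices of a panel share only the curves common to the whole panel. So each curve outside $Q$ lies in a set of at most three consecutive vertices.

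Suppose $\gamma$ lies in exactly $P_4,P_0,P_1$. If the corner at $P_2$ lies in a panel $\MP_M(\Sigma)$, then $M$ is disjoint from $\gamma$. Every curve of $P_3-P_4$ crosses $\gamma$, so $M\subset P_4$. By Lemma~\ref{lem:common} the whole cycle lies in the panel, and it has a chord. Hence the corner at $P_2$ is not flat, and by symmetry neither is the corner at $P_3$. In particular $P_3-P_2\subset P_4$, so these curves do not cross $\gamma$. By Lemma~\ref{lem:cross} the corner at $P_2$ is commuting.

Let $v$ be its fourth vertex. It is adjacent to $P_1$, so $v\ne P_4$. Both $v$ and $P_4$ arise from $P_3$ by inserting $\gamma$. They are therefore adjacent rim vertices of a fan with apex $P_3$, and the corner $P_4,v,P_1$ is commuting. Thus $P_0$ is either $v$, which is adjacent to $P_3$, or the fourth vertex of this corner, which is adjacent to $P_2$. Either way there is a chord, so no such $\gamma$ exists.

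It follows that no corner is flat, for the curves common to its panel would lie in all five vertices. Hence each curve outside $Q$ lies in exactly two vertices, and we can write $P_i=Q\cup C_{i-1}\cup C_i$, where the move $P_iP_{i+1}$ replaces $C_{i-1}$ by $C_{i+1}$. Since $C_{i+1}$ crosses $C_{i+3}=C_{i-2}$, every corner is linked.

If some $C_i$ is a single one-sided curve, then all are. But distinct blocks of one-sided curves are never linked. If, say, $C_0$ is a pair of one-sided curves, then each of $C_4$ and $C_1$ is a two-sided curve bounding a pair of pants together with $C_0$. The move $P_0P_1$ then contradicts (M3). So each $C_i$ is a two-sided curve.

The nontrivial component $Y$ of $\Sigma-Q$ is now either $S_{0,5}$, as required, or a twice-punctured surface made of two pairs of pants. In the latter case let $p\ne0$ be the class of a puncture in $H_1(Y;\BZ/2)$. If neither $C_i$ nor $C_{i+1}$ separates $Y$, then $[C_i]+[C_{i+1}]=p$. Since $5p\ne0$, some curve separates, say $C_0$. Then $C_4$ and $C_1$ differ by a move of type I, so they meet once. By (M3), $C_2$ and $C_3$ are nonseparating. Hence $[C_4]=[C_1]+p$, and $C_1$ and $C_4$ meet an even number of times, a contradiction.
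\end{proof}

\section{The proof for $S_{0,5}$}\label{sec:S05}

Place the punctures $p_i$, $i\in\BZ/5$, in order on the equator. Let $c_i$ be the curve surrounding the equatorial arc $p_{2i}p_{2i+1}$. Let $d_i^+$ and $d_i^-$ surround the arcs from $p_{2i+2}$ to $p_{2i+4}$ in the upper and lower hemispheres. The curve $d_i^\epsilon$ is disjoint from $c_i$ and $d_{i\pm2}^{-\epsilon}$, and it crosses $d_{i\pm2}^{\epsilon}$. Let $X_{0,5}$ be spanned by the $25$ vertices
\[
v_i=\{c_{i-1},c_i\},\qquad a_i^\epsilon=\{c_i,d_i^\epsilon\},\qquad b_i^\epsilon=\{d_{i+1}^\epsilon,d_{i-1}^{-\epsilon}\}.
\]
It contains the triangles $v_iv_{i+1}a_i^\epsilon$ and $a_i^\epsilon b_{i-1}^\epsilon b_{i+1}^{-\epsilon}$, which cover its edges, and the eleven alternating pentagons
\[
Z=(v_0,\dots,v_4),\qquad Z_i^\epsilon=(v_i,\,v_{i+1},\,a_{i+1}^\epsilon,\,b_i^\epsilon,\,a_{i-1}^{-\epsilon}).
\]
The union of these pentagons is the graph $X_5$ of \cite{Mau1}. We have added the ten edges between the vertices $b_i^\epsilon$. They give the next lemma, which reflects the fact that the Petersen graph has no $3$-edge-coloring.

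\begin{lem}\label{lem:signs}
There is no antisymmetric function $\omega$ from the oriented edges of $X_{0,5}$ to $\{1,-1\}\subset\BZ/3$ whose sum vanishes around every triangle and around all eleven pentagons. In particular, $X_{0,5}$ is not $3$-colorable.
\end{lem}
\begin{proof}
Around a triangle the three values are equal. Around a pentagon exactly one differs from the others. Put $s_i=\omega(v_iv_{i+1})$. After rotating and changing sign, $s_0=-1$ and $s_1=\dots=s_4=1$. The three edges of $Z_i^\epsilon$ not containing $b_i^\epsilon$ contribute $s_i-s_{i+1}-s_{i-1}$. For $Z_1^+$ this is $1$, which forces $\omega(a_2^+b_1^+)=1$. For $Z_3^-$ it is $-1$, which forces $\omega(b_3^-a_2^+)=-1$. These are consecutive edges of a triangle, a contradiction. A $3$-coloring would give such an $\omega$ by taking differences of colors.
\end{proof}

\begin{lem}\label{lem:X05}
The subgraph $X_{0,5}$ is rigid.
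\end{lem}
\begin{proof}
Let $\phi:X_{0,5}\to\MP(\Sigma)$ be edge-preserving. We first exclude $\Sigma=N_{3,0}$, a torus with a crosscap. Its curves are the core $c$ of the crosscap and, for each slope $r$, a two-sided curve $t_r$ and a one-sided curve $m_r$ (see \cite{Sch,SS}). The vertices $\{c,t_r\}$ span a Farey graph, the triples of one-sided curves span the tree dual to the Farey tessellation, and the remaining vertices $\{t_r,m_r\}$ are pairwise nonadjacent. The only edges leaving the Farey graph join $\{c,t_r\}$ to $\{t_r,m_r\}$, and they lie in no triangle. So the union of all triangles is $3$-colorable, and $\phi$ would contradict Lemma~\ref{lem:signs}.

Each panel of $\MP(\Sigma)$ is a copy of $\MP(W)$ for a subsurface $W$. Fix a $3$-coloring of $\MP(W)$ for each $W$, and assign to each oriented edge the difference of colors in its panel. The sum of these values vanishes around squares and around closed walks in a panel, hence around all closed walks of length at most four. It therefore vanishes around a closed walk of length five unless that walk is a cycle without a chord. By Lemmas~\ref{lem:signs} and~\ref{lem:pentagon}, at least one of the eleven pentagons is mapped to an alternating pentagon.

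We claim that if one of $Z$ and $Z_i^\epsilon$ is mapped to an alternating pentagon, then so is the other. For each $j$, the two triangles $v_jv_{j+1}a_j^\pm$ are mapped into one panel. So the image of the other pentagon is a closed walk $w_0,\dots,w_4$ with linked corners at $w_1=\phi(v_i)$ and $w_2=\phi(v_{i+1})$. By Lemma~\ref{lem:common}, $w_0$ and $w_2$ are nonadjacent with only one common neighbor, and so are $w_1$ and $w_3$. This excludes all repeated vertices and all chords, which proves the claim. Hence all eleven images are alternating pentagons.

Choose an induced map $f^Q$ that agrees with $\phi$ on $Z$, and use it to identify $\MP(S_{0,5})$ with $\MP_Q(\Sigma)$. By Lemma~\ref{lem:common}, $\phi(a_i^\epsilon)\in\{a_i^+,a_i^-\}$. If $\phi(a_{i+1}^\epsilon)=a_{i+1}^\delta$ and $\phi(a_{i-1}^{-\epsilon})=a_{i-1}^{\delta'}$, then the remaining vertex of $\phi(Z_i^\epsilon)$ contains $d_{i+1}^\delta$ and $d_{i-1}^{\delta'}$. Thus $\delta'=-\delta$ and $\phi(b_i^\epsilon)=b_i^\delta$. As in \cite[Lemma 3.5]{Mau1}, the pairs $\{a_{i+1}^\epsilon,a_{i-1}^{-\epsilon}\}$ join the ten vertices $a_i^\epsilon$ in a single cycle. So $\phi$ preserves all signs or reverses all signs. It is therefore induced by $f$ or by its composition with the reflection in the equator. Uniqueness follows from Lemma~\ref{lem:det}.
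\end{proof}

We enlarge $X_{0,5}$ by taking translates, following \cite{AL2,Mau2}.

\begin{prop}\label{prop:S05}
The surface $S_{0,5}$ is exhaustible.
\end{prop}
\begin{proof}
A half-twist $h$ about $c_i$ fixes the triangle $v_iv_{i+1}a_i^+$ and takes one of the triangles $v_{i+1}v_{i+2}a_{i+1}^\pm$ to the other. So $X_{0,5}\cap h(X_{0,5})$ contains some $D(v_{i+1})$. By Lemmas~\ref{lem:det} and~\ref{lem:X05}, for each $r$ the union of the translates of $X_{0,5}$ by words of length at most $r$ in these half-twists is rigid. The half-twists generate the orientation-preserving mapping class group, which is transitive on vertices.
\end{proof}

From now on every target $\Sigma$ contains an essential copy of $S_{0,5}$. So $\Sigma\ne N_{3,0}$, and Section~\ref{sec:cycles} applies.

\section{The proof for $N_{1,4}$}\label{sec:N14}

We use the following reduction for $S=N_{1,4}$, $N_{2,3}$ and $S_{1,3}$. Call a finite set $\MA$ of nonseparating curves \textbf{coherent} if there is a finite subgraph $F$, with vertices in $\bigcup_{\alpha\in\MA}\MP_\alpha(S)$, that has the following property. Whenever induced maps
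\[
\phi_\alpha:\MP_\alpha(S)=\MP(S-\alpha)\to\MP(\Sigma),\qquad\alpha\in\MA,
\]
agree on $F$ with a single edge-preserving map, they are the restrictions of a unique induced map on $\MP(S)$.

In that case, finite rigid subgraphs of the $\MP_\alpha(S)$ containing $F\cap\MP_\alpha(S)$ together span a rigid subgraph of $\MP(S)$. Every vertex contains a nonseparating curve. So $S$ is exhaustible provided that each $S-\alpha$ is exhaustible and every finite set of nonseparating curves lies in a coherent set. By Lemma~\ref{lem:det}, the union of two coherent sets is coherent if they share a one-sided curve or two disjoint curves.

We now describe a coherent set on $N=N_{1,4}$. Let the punctures be the points of $\mathbb{RP}^2$ given by
\[
p_1=(1,1,1),\quad p_2=(1,-1,-1),\quad p_3=(-1,1,-1),\quad p_4=(-1,-1,1).
\]
The letters $i,j,k,l$ denote the four punctures in some order. Consider the seven lines
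\[
\ell_k=p_k^\perp,\qquad n_{ki}=n_{jl}=(p_k+p_i)^\perp .
\]
Two lines cut $\mathbb{RP}^2$ into two discs. We call two one-sided curves a \textbf{close pair across $i$} if they meet once and one complementary disc contains only the puncture $i$. The other disc then determines a subsurface $V\cong S_{0,4}$, whose cuffs are $j,k,l$ and a curve $x$. Checking signs shows that the close pairs among our lines are the twelve pairs $(\ell_k,n_{ki})$, across $i$.

For each $\{k,l\}$ we have a \textbf{quadruple} $\ell_k,n_{ki},\ell_l,n_{kj}$. Cyclically consecutive lines in it are close, alternately across $i$ and $j$. These four lines miss the segment from $p_k$ to $-p_l$. Let $y$ be the curve surrounding that segment.

When working in a quadruple, we number its lines cyclically as $m_1,\dots,m_4$, starting anywhere and in either direction, and let $i$ be the puncture crossed by $(m_1,m_2)$. For $a\ne b$ there is a unique further curve $x_{ab}=x_{ba}$ disjoint from $m_a$, $m_b$ and $y$. It bounds $V=V_{ab}$ if the pair is close, and otherwise it surrounds $i$ and $j$. The vertices $\{m_a,x_{ab},y\}$ and $\{m_b,x_{ab},y\}$ differ by a move of type III. Write $*$ for the cuff of $N-m_a\cong S_{0,5}$ on $m_a$. For fixed $a$, the three curves $x_{ab}$ are distinct and lie in the four-punctured sphere $U_a$ with cuffs $*,i,j,y$. So they cross each other.

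\begin{prop}\label{prop:N14}
The seven lines form a coherent set, and $N_{1,4}$ is exhaustible.
\end{prop}

Let $F$ be spanned by the vertices $\{m_a,x_{ab},y\}$ of all six quadruples and, for each close pair $(m,m')$, a ladder joining the parallel Farey graphs $\MP_{\{m,x\}}(N)$ and $\MP_{\{m',x\}}(N)$. Suppose we are given induced maps as in the definition of coherence. In a quadruple we write them as $f_a^{Q_a}$, with $f_a:N-m_a\to Y_a\subset\Sigma$.

For a close pair, Lemma~\ref{lem:ladder} and (M3) show that $f_a$ and $f_b$ send $V_{ab}$ to the same subsurface $V'_{ab}$, and that $f_b=f_a\circ\kappa_{ab}$ there, with $\kappa_{ab}\in K$. In particular $y'=f_a(y)$ does not depend on $a$. Put
\[
\xi_{ab}=f_a(x_{ab}),\qquad u_{ab}=Q_a\cup\{y',\xi_{ab}\}.
\]
The vertices $u_{ab}$ and $u_{ba}$ are always adjacent. For a close pair, the same lemma shows that the support of this move is disjoint from $V'_{ab}$. Hence
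\begin{equation}\label{eq:keep}
\text{every curve on a cuff of $V'_{ab}$ lies in both $u_{ab}$ and $u_{ba}$.}
\end{equation}
This applies to $\xi_{ab}$ and $\xi_{ba}$, each of which is two-sided and lies on exactly one cuff of $V'_{ab}$. So $\kappa_{ab}=1$ if and only if $\xi_{ab}=\xi_{ba}$. If $\kappa_{ab}\ne1$, it exchanges the cuff $x_{ab}$ with a puncture $q$, which we call the \textbf{label} of the pair. Then $\xi_{ba}$ lies on the cuff $f_a(q)$ and $\xi_{ab}$ on the cuff $f_b(q)$.

In this setting we prove two lemmas.

\begin{lem}\label{lem:kappa}
For every close pair, $f_a=f_b$ on $V_{ab}$.
\end{lem}
\begin{proof}
Suppose $(m_1,m_2)$ has a label $q$, and put $\xi=\xi_{12}$ and $\xi'=\xi_{21}$. By \eqref{eq:keep}, $\xi'\in Q_1$ and $\xi\in Q_2$. We examine the path $u_{41},u_{42},u_{24}$. Its first vertex contains $\xi_{14}$, and its last contains $\xi$ and $\xi_{24}$.

\emph{Claim 1: $q\ne j$.} Suppose $q=j$. Then $f_1(U_1)$ and $f_2(U_2)$ share the pair of pants with cuffs $y',\xi,\xi'$. A curve of $f_1(U_1)$ other than $\xi$ meets this pair of pants in essential arcs based at $\xi$. A curve of $f_2(U_2)$ other than $\xi'$ meets it in essential arcs based at $\xi'$. So any two such curves cross.

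In particular $\xi_{14}$ crosses both $\xi$ and $\xi_{24}$. By (M2), one of these two curves lies in $u_{42}$. Hence $\xi_{41}=\xi_{14}$ and $\xi_{42}\in\{\xi,\xi_{24}\}$.

Suppose $\xi_{42}=\xi_{24}$, and let the move from $u_{12}$ to $u_{21}$ replace $A$ by $A'$. The move from $u_{42}$ to $u_{24}$ inserts $\xi$ and so nothing else. Hence $A'\subset u_{42}$, and so $A'\subset u_{41}$. Also $\xi'\notin u_{41}$, since $\xi'$ crosses $\xi_{42}$ and is not $\xi_{41}$. The move from $u_{14}$ to $u_{41}$ therefore removes both $A$ and $\xi'$, contradicting (M2).

Thus $\xi_{42}=\xi$. Then $f_4(U_4)=f_1(U_1)$, as both are filled by $\xi$ and $\xi_{14}$. So $\xi_{43}$ is a curve of $f_1(U_1)$ other than $\xi$. By symmetry, $\xi_{34}$ is a curve of $f_2(U_2)$ other than $\xi'$. These two curves cross, but both lie in $u_{34}$ by \eqref{eq:keep}. This proves Claim 1.

\emph{Claim 2: if $q\in\{k,l\}$, then $(m_1,m_4)$ also has label $q$.} Here $q$ is a cuff of $V_{ab}$ for all four close pairs. By \eqref{eq:keep}, $u_{41}$ contains $\xi'$ as well as $\xi_{14}$. Neither curve lies in $u_{24}$, so (M2) gives $\xi_{41}\in\{\xi',\xi_{14}\}$. If $\xi_{41}=\xi'$, the claim holds.

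Otherwise $\kappa_{14}=1$, so $\xi'$ lies on $f_4(q)$, and $\xi'\in u_{34}$ by \eqref{eq:keep}. The vertex $u_{32}$ contains $\xi_{23}$, which crosses $\xi'$. Hence $\xi_{34}=\xi'$. By \eqref{eq:keep}, $u_{32}$ also contains $\xi$, and $\xi\ne\xi_{32}$ because $\xi$ does not cross $\xi'$. So $u_{31}$ contains the distinct two-sided curves $\xi$ and $\xi_{31}$. They cross the curves $\xi_{13}$ and $\xi'$ of $u_{13}$, respectively. This contradicts (M2) and proves Claim 2.

Finally, the pair $(\ell_k,n_{ki})$ lies in the quadruples for $\{k,l\}$ and $\{k,j\}$. By Claim 1 its label, if it has one, is neither $j$ nor $l$, so it is $k$. Claim 2 then gives $(\ell_l,n_{ki})$ the label $k$. But by the same reasoning the only possible label of that pair is $l$. So no pair has a label.
\end{proof}

\begin{lem}\label{lem:III}
There is a multicurve $Q$, the same for all seven lines, such that $Q_a=Q\cup\{\gamma_a\}$, where $\gamma_a$ is a one-sided curve on the cuff $f_a(*)$. For each close pair, the move from $u_{ab}$ to $u_{ba}$ replaces $\gamma_a$ by $\gamma_b$.
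\end{lem}
\begin{proof}
By Lemma~\ref{lem:kappa}, the move of a close pair replaces $A_{ab}=Q_a-Q_b$ by $A_{ba}$. If $A_{12}$ and $A_{14}$ had no curve in common, the move from $u_{24}$ to $u_{42}$ would remove $A_{21}\cup A_{14}$ and insert $A_{12}\cup A_{41}$, contradicting (M2). So there is a curve $\gamma\in A_{12}\cap A_{14}$. Each of the four punctures is a cuff of $V_{12}$ or $V_{14}$. By \eqref{eq:keep}, $\gamma$ lies on no cuff of $Y_1$ except possibly $f_1(*)$.

Call a close pair \emph{attached} if $\xi_{ab}$ lies on a cuff of the support of its move. Then $(m_1,m_2)$ is attached exactly when $\gamma$ is adjacent to the pair of pants with cuffs $\xi_{12},f_1(*),f_1(i)$, that is, when $\gamma$ lies on $f_1(*)$. The same holds for $(m_1,m_4)$. The quadruples connect all twelve close pairs in this way, so either all are attached or none is.

\emph{Suppose that none is attached.} Then the support of each move is disjoint from $Y_a$, and all $Y_a$ equal one subsurface $Y$. For a close pair across $i$, the map $f_b^{-1}f_a$ fixes $j,k,l$. Call the pair \emph{odd} if it exchanges $*$ and $i$. Around a quadruple, the resulting permutations of $\{*,i,j\}$ have trivial product. They are powers of $(*\,i)$ and $(*\,j)$ alternately, so either no pair is odd or exactly two opposite pairs are.

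Suppose no pair of some quadruple is odd. Then $\xi_{13}$ and $\xi_{31}$ give the same splitting of the cuffs of $f_1(U_1)=f_3(U_3)$. Since $u_{13}$ and $u_{31}$ are adjacent, (M2) and (M3) force $\xi_{13}=\xi_{31}$. So $Q_1$ and $Q_3$ differ by a move supported outside $Y$. The same holds for $Q_2$ and $Q_4$. Hence the four vertices $Q_a\cup\{y',\xi_{12}\}$ are pairwise adjacent. They then lie in one panel, which is impossible because panels are $3$-colorable.

So exactly one of any two consecutive pairs in a quadruple is odd. But $\ell_k$ belongs to three close pairs, any two of which are consecutive in a quadruple. This is a contradiction.

\emph{Hence all close pairs are attached.} The curve $\gamma_a$ on $f_a(*)$ lies in $A_{ab}$ and on no other cuff of $Y_a$. So the move removes a loop in neither direction, and it has type II or III. It replaces $\gamma_a$ by $\gamma_b$, which gives $Q_a=Q\cup\{\gamma_a\}$. The $\gamma_a$ are all one-sided or all two-sided.

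Suppose they are two-sided. Then the nontrivial component of $\Sigma-Q$ is $S_{0,6}$, and $\gamma_a$ surrounds the two cuffs that are not images of punctures under $f_a$. For a close pair across $i$, the maps $f_a$ and $f_b$ agree on $j,k,l$, while $f_a(i)\ne f_b(i)$ by (M3). So in a quadruple the cuffs
\begin{gather*}
e_1=f_1(i)=f_4(i),\qquad e_2=f_2(i)=f_3(i),\\
e_3=f_1(j)=f_2(j),\qquad e_4=f_3(j)=f_4(j)
\end{gather*}
are distinct. Each of $u_{13}-Q$ and $u_{31}-Q$ then consists of $y'$, a curve surrounding $e_1,e_3$, and a curve surrounding $e_2,e_4$. By (M3) these vertices are not adjacent, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:N14}]
By Lemma~\ref{lem:III}, each $f_a$ extends over $m_a$ to a homeomorphism $g_a$ from $N$ to the nontrivial component of $\Sigma-Q$. The only curves in the copy of $N_{1,2}$ bounded by $x_{12}$ are $m_1$ and $m_2$, so $g_2(m_1)=\gamma_1$. Thus $T=g_2^{-1}g_1$ fixes $m_1$, and it is the identity on $V_{12}$ by Lemma~\ref{lem:kappa}. It is therefore a power of the Dehn twist about $x_{12}$. Likewise $g_2(m_3)=\gamma_3$.

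Apply $g_2^{-1}$ to the edge $u_{13}u_{31}$. We find that $\{m_1,T(x_{13}),y\}$ is adjacent to a vertex containing $m_3$. This move replaces $m_1$ by $m_3$, so $T(x_{13})$ is disjoint from $m_1$, $m_3$ and $y$. Hence $T(x_{13})=x_{13}$. As $x_{13}$ crosses $x_{12}$, the map $T$ is trivial. This holds for every close pair, so the seven extensions coincide. Uniqueness follows from Lemma~\ref{lem:det}, and the seven lines are coherent.

The nonseparating curves of $N$ are the one-sided ones, and any two are isotopic in $\mathbb{RP}^2$. A generic isotopy crosses one puncture at a time, so it gives a sequence of close pairs. Each close pair lies in the image of the seven lines under a homeomorphism. Hence every finite set of one-sided curves lies in a coherent set. By Proposition~\ref{prop:S05}, $N$ is exhaustible.
\end{proof}

\section{The proofs for $N_{2,3}$ and $S_{1,3}$}\label{sec:two}

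\begin{prop}\label{prop:N23}
The surface $N=N_{2,3}$ is exhaustible.
\end{prop}
\begin{proof}
The complement of a one-sided curve is $N_{1,4}$, and that of a two-sided nonseparating curve is $S_{0,5}$. Both are exhaustible.

Two disjoint one-sided curves $m,m'$ form a coherent set. Indeed, take $F=D(P)$ with $m,m'\in P$. By Lemma~\ref{lem:det} the two given embeddings agree on $N-(m\cup m')\cong S_{0,5}$, and Lemma~\ref{lem:glue} gives a common extension.

Any one-sided curve is isotopic to $m$ or $m'$ in the closed Klein bottle. Move $m\cup m'$ by a generic ambient isotopy realizing this. Each time a puncture is crossed, one of the two curves keeps its isotopy class in $N$. So every finite set of one-sided curves lies in a coherent set.

Now let $a$ be two-sided and nonseparating. Choose distinct curves $s,t$ in $N-a$, each surrounding the two cuffs on $a$, and triangles in $\MP_{\{a,s\}}(N)$ and $\MP_{\{a,t\}}(N)$. Each of their six vertices is the apex of a fan. Choose a rim edge in each fan, and let $\MA$ be any coherent set containing, for each of these edges, the one-sided curve common to its ends. Add the six apexes and rim edges to $F$.

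Let $f^Q$ be the induced map given by $\MA$. By Lemma~\ref{lem:common}, the apex of a fan in $\MP(\Sigma)$ is the only common neighbor of the ends of a rim edge. So $\phi_a$ agrees with $f^Q$ on both triangles, and hence on $\MP_a(N)$ by Lemma~\ref{lem:det}. Thus $\MA\cup\{a\}$ is coherent, and any finite number of two-sided curves can be added in this way.
\end{proof}

\begin{prop}\label{prop:S13}
The surface $S=S_{1,3}$ is exhaustible.
\end{prop}
\begin{proof}
The complement of each nonseparating curve $\alpha$ is $S_{0,5}$, and we write $f_\alpha$ for the embedding that induces $\phi_\alpha$.

First let $P=\{a,b,c\}$ cut $S$ into three once-punctured annuli. Choose a curve $a^*$ adjacent to $a$ in $\MP(W_a)$ that also separates the cuffs $b$ and $c$. Then $P^*=\{a^*,b,c\}$ has the same form as $P$. Choose $b^*$ and $c^*$ similarly. We claim that these six curves are coherent, with $F$ spanned by $D(P)$, $D(P^*)$ and the analogous subgraphs for $b^*$ and $c^*$.

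By (M3), $f_b$ and $f_c$ send $W_a$ to the same subsurface $W'$ and differ there by an element of $K$. Each of $b'=f_c(b)$ and $c'=f_b(c)$ joins $W'$ to a pair of pants outside it. The maps $\phi_a$ and $\phi_{a^*}$ show that $b'\ne c'$, and that in the images of both $P$ and $P^*$ exactly one pair of pants is adjacent to both curves. So $b'$ and $c'$ are separated in $W'$ by both of $f_c(a)$ and $f_c(a^*)$, or by neither, according to whether the two outside pairs of pants coincide. The second case contradicts (M3). The only cuff separated from $b'$ by both curves is $f_c(c)$. So $f_b$ and $f_c$ agree on the cuff $c$, and hence on $W_a$.

The same argument applies to $W_b$ and $W_c$, and Lemma~\ref{lem:glue} gives an induced map extending $\phi_a,\phi_b,\phi_c$. It agrees with the given map on $D(P^*)\subset\MP_b(S)\cup\MP_c(S)$. By Lemma~\ref{lem:det} it extends $\phi_{a^*}$, and similarly $\phi_{b^*}$ and $\phi_{c^*}$. This proves the claim.

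Now put the punctures on the diagonal of a square torus. Let $\{a_1,a_2,a_3\}$ and $\{d_1,d_2,d_3\}$ be the horizontal and vertical decompositions of the above form, and let $\MA$ be the union of the two resulting coherent sets. We show that $\MA$ is coherent. The curves $a_i$ and $d_j$ fill a one-holed torus with boundary $s_{ij}$ and complement $V_{ij}\cong S_{0,4}$. For all $i,j$, add to $F$ a ladder joining $\MP_{\{a_i,s_{ij}\}}(S)$ to $\MP_{\{d_j,s_{ij}\}}(S)$.

Let $f^Q$ and $g^{Q'}$ be the induced maps given by the two coherent sets. By Lemma~\ref{lem:ladder}, $f$ and $g$ agree on all curves in $V_{ij}$. Since $s_{i1}\ne s_{i2}$, the curves in $V_{i1}$ and $V_{i2}$ fill $S-a_i$. So $f(S-a_i)=g(S-a_i)$, and $g^{-1}f$ fixes two panels of $\MP(S-a_i)$ pointwise. By Lemma~\ref{lem:det}, $f=g$ on each $S-a_i$, and by Lemma~\ref{lem:glue}, $f=g$. The image of the main edge of a ladder removes $f(a_i)$ and inserts $f(d_j)$, so $Q=Q'$ by (M2).

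The Dehn twists about the $a_i$ and $d_j$ generate the pure mapping class group \cite{Ger}, which is transitive on nonseparating curves. Each of them fixes three disjoint curves of $\MA$. So the union of the translates of $\MA$ by words of length at most $r$ is coherent for every $r$, and these sets exhaust the nonseparating curves.
\end{proof}

\section{The general case}\label{sec:general}

Let $\chi(S)\le-3$ and let $P$ be a vertex of $\MP(S)$. A subsurface $Y$ is \textbf{basic} at $P$ if it is the only nontrivial component of $S-M$ for some $M\subset P$ and is homeomorphic to $S_{0,5}$, $N_{1,4}$, $N_{2,3}$ or $S_{1,3}$. It consists of three pairs of pants of $P$, and we regard $\MP(Y)$ as a subgraph of $\MP(S)$.

Any two linked blocks of $P$ lie in a basic subsurface. Indeed, deleting them from $P$ leaves the nontrivial component $S_{0,5}$, $S_{1,2}$, $N_{2,2}$ or $N_{1,3}$, and in the last three cases we attach one more pair of pants along one curve. Every block is linked to another, so every block lies in a basic subsurface.

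Fix $D(P)$. If two regular curves of a vertex commute, then a cone over eight consecutive neighbors in the panel of one and an edge in the panel of the other span a ladder at that vertex. We choose the following ladders.
\begin{enumerate}
\item[(L1)] One ladder at $P$ for each two commuting regular curves of $P$.
\item[(L2)] Let $a\in P$ be regular, and let $b,c\in P$ join $W_a$ to two different pairs of pants outside it. By (M3), the triangle of $D(P)$ in the panel of $a$ has two vertices whose curve in $W_a$ separates $b$ from $c$. At each of them $b$ and $c$ commute, and we choose one ladder.
\end{enumerate}
Each triangle of $D(P)$, each base and each main edge lies in $\MP(Y)$ for some basic $Y$. By Propositions~\ref{prop:S05}, \ref{prop:N14}, \ref{prop:N23} and~\ref{prop:S13}, for every basic $Y$ we can choose a finite rigid subgraph $X_Y\subset\MP(Y)$ containing all of these that lie in $\MP(Y)$. Let $X(P)$ be spanned by the $X_Y$ and the ladders.

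\begin{lem}\label{lem:local}
For any such choices, $X(P)$ is rigid.
\end{lem}
\begin{proof}
Let $\phi:X(P)\to\MP(\Sigma)$ be edge-preserving, and let $f_Y$ be the embedding of $Y$ that induces $\phi|_{X_Y}$. By Lemma~\ref{lem:det}, if $Y_0\subset Y$ are basic then $f_Y$ restricts to $f_{Y_0}$.

Let $a$ be regular. We claim that all $f_Y$ with $a\subset Y$ agree on $W_a$. Each such $Y$ contains a basic $S_{0,5}$ containing $a$. So it suffices to compare the embeddings $g$ and $h$ of two subsurfaces obtained from $W_a$ by attaching a pair of pants along curves $b$ and $c$, respectively. If the attached pairs of pants coincide, the union of the two subsurfaces is basic and we are done. Otherwise, $g$ and $h$ differ on $W_a$ by an element of $K$. Lemma~\ref{lem:ladder}, applied to (L2), shows that the cuffs $g(b)$ and $h(c)$ are separated by both of the splittings that separate $g(b)$ from $g(c)$. Hence $h(c)=g(c)$, and the claim follows from (M3).

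Any two regular curves adjacent to a pair of pants $R$ lie in a common basic subsurface, and each basic subsurface containing $R$ contains such a curve. So all $f_Y$ defined on $R$ agree there. It follows that they agree on $W_a$ for one-sided $a$. For a loop $a$ they agree on $W_a$ up to twisting about $a$, and the twisting is trivial because they induce the same map on a triangle of $D(P)$.

Let $R\ne R'$ be pairs of pants of $P$, adjacent to regular curves $a$ and $b$. If these curves are equal or linked, then $R$ and $R'$ lie in one basic subsurface, so they have distinct images. If they commute, then Lemma~\ref{lem:ladder}, applied to (L1), shows that the images of $W_a$ and $W_b$ are disjoint.

Lemma~\ref{lem:glue} now gives an induced map $f^Q$ with $f^Q(P)=\phi(P)$ and $f|_Y=f_Y$ for every $Y$. So $\phi=f^Q$ on every $X_Y$. By Lemma~\ref{lem:ladder}, the image of a ladder is determined by the images of its base and main edge, so $\phi=f^Q$ on $X(P)$. Uniqueness follows from Lemma~\ref{lem:det}.
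\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\MP(S)$ is connected, to show that $S$ is exhaustible it suffices to enlarge a finite connected subgraph $G$ to a finite rigid one. Fix $D(P)$ for each $P\in G$. Let $PP'$ be an oriented edge of $G$ and $T$ a triangle of $D(P')$. If their panels are equal or linked at $P'$, then $T$ and the edge lie in one $\MP(Y)$ with $Y$ basic at $P'$, and hence also at $P$. If the panels commute, then $T$ and a parallel triangle $T^*$ at $P$ span a prism with main edge $PP'$.

Choose the subgraphs $X_Y$ at $P$ so large that $X(P)$ contains $P'$, and contains $T$ in the first case and $T^*$ in the second, for all such edges and triangles. Let $X$ be spanned by the $X(P)$, $P\in G$, and let $\phi:X\to\MP(\Sigma)$ be edge-preserving. By Lemma~\ref{lem:local}, $\phi$ agrees on $X(P)$ with a unique induced map $\psi_P$. By Lemma~\ref{lem:ladder} for prisms, $\phi=\psi_P$ on every triangle of $D(P')$. So $\psi_P=\psi_{P'}$ by Lemma~\ref{lem:det}. As $G$ is connected, $X$ is rigid.

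It remains to bound $\MX_1=X(P)$. The twists about the curves of $P$ act on the choices of $D(P)$ with finitely many orbits. So, up to homeomorphism and independently of $S$, there are finitely many triples $(Y,\,P\cap Y,\,D(P)\cap\MP(Y))$ with $Y$ basic. Choose the bases and main edges of the ladders once for each such triple with $Y\cong S_{0,5}$. The vertices prescribed in any $\MP(Y)$ then form one of finitely many configurations, so the $X_Y$ can be taken from a finite list of models. Their sizes, and the distances of their vertices from $P$, are thus bounded by a universal constant. There are $O(|\chi(S)|)$ basic subsurfaces, since the dual graph of $P$ has degree at most three, and $O(\chi(S)^2)$ ladders. This gives both bounds.
\end{proof}

We end by showing that the exponent is optimal at bounded radius.

\begin{prop}\label{prop:lower}
Let $n\ge5$, and let $X\subset\MP(S_{0,n})$ be a rigid subgraph lying within distance $\rho\ge1$ of a vertex $P$. Then $X$ has at least $\binom{\lceil n/6\rceil}{2}/\binom{2\rho}{2}$ vertices.
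\end{prop}
\begin{proof}
A \emph{site} is a pair of pants of $P$ with two punctures, or a union of two adjacent pairs of pants with one puncture each. If the dual tree of $P$ has $L$ leaves, then it has $n-2L$ vertices of degree two, and these form at most $2L-3$ paths. So there are $L$ sites of the first kind and at least $n/2-2L$ disjoint sites of the second. Fix at least $n/6$ disjoint sites of one kind.

Say that a vertex \emph{disturbs} a site if it omits a curve of $P$ adjacent to a pair of pants in that site. A vertex of $X$ disturbs at most $2\rho$ of our sites. If the bound fails, there are two sites $U,U'$ such that no vertex of $X$ disturbs both. By (M1), no move both removes and inserts a curve of $P$. So for each edge of $X$, one of $U,U'$ is disturbed by neither end.

Form a surface $\Sigma$ by deleting $U'$ from $S_{0,n}$ and gluing the resulting cuffs to distinct punctures of $U$. There is a homeomorphism $U'\to U$, preserving the decompositions into pairs of pants, that sends each cuff of $U'$ on a curve to the corresponding puncture of $U$. Thus the complement of $U'$ embeds in $\Sigma$, and so does the complement of $U$, with $U'$ sent onto $U$. Map the vertices of $X$ that do not disturb $U'$ by the first embedding and those that do not disturb $U$ by the second. The two rules agree when both apply, and they define an edge-preserving map $X\to\MP(\Sigma)$. It is not induced, because $\Sigma$ has fewer pairs of pants than $S_{0,n}$.
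\end{proof}

\end{document}
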